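# Friedel sum rule for the Fermi polaron at arbitrary mass, coupling and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of one mobile impurity in an ideal Fermi gas. The charge $Q$ of its dressing cloud is the integral of the pair correlation function after subtraction of the background. For the integrable one-dimensional model, $Q$ was recently found numerically to agree with $\Delta N=-\partial E_P/\partial E_F$, where $E_P$ is the polaron energy. The question was left open in higher dimensions, where the variational Ansatz gives an integer charge. We prove that $Q=\Delta N$ in every dimension, at every mass ratio and at every coupling. The interaction may be any bounded potential of finite range, or a contact potential in one dimension. The only exceptional Fermi energies are the kinks of $E_P$. They are at most countable, and there $Q$ lies between the two one-sided values of $\Delta N$. In particular, the exact charge is not quantized in two or three dimensions.

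## I. Introduction

An impurity moving through a Fermi sea attracts or repels the fermions around it and forms a Fermi polaron. Variational wave functions with few particle-hole pairs [1] and diagrammatic Monte Carlo [2] give its energy with high accuracy; see Ref. [3] for a review. Much less is known exactly about the spatial structure of the cloud.

The fermions in the cloud can be counted in two ways. The first uses the mean density $\tilde g_2(x)$ of fermions at position $x$ relative to the impurity. With $n$ the density of the bath, the charge is [4,5]

$$Q=\int dx\,\lim_{L\to\infty}\big[\tilde g_2(x)-n\big].\tag{1}$$

The second is thermodynamic [6,7]:

$$\Delta N=-\frac{\partial E_P}{\partial E_F}.\tag{2}$$

For a static impurity, $Q=\Delta N$ follows from the relations of Friedel and Fumi [8]. The Friedel rule was extended to interacting electrons in perturbation theory [9], and it has a rigorous form for a one-body potential [10]. These treatments do not include recoil, which turns the ideal gas into a correlated system.

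For a mobile impurity the available results point in different directions. Trefzger and Castin [11] found $Q=0$ in three dimensions within the one-pair Ansatz, although $\Delta N\neq0$. Orso, Barišić, Gradova, Chevy and Van Houcke [5] noted that the polaron and dimeron Ansätze give $Q=0$ and $Q=1$ in one, two and three dimensions. For McGuire's one-dimensional model with equal masses [12], they integrated the exact $\tilde g_2$ numerically and obtained $Q=\Delta N$. They proposed the comparison in higher dimensions as an open problem. Later work has derived the decay of the quasi-particle residue in the integrable model [13], and has computed the energy and residue for unequal masses in three dimensions [14]. To our knowledge, $Q=\Delta N$ has not been established for any non-integrable polaron of finite mass.

In this article we prove the identity without integrability, perturbation theory or any assumption that a quasi-particle exists. Eqs. (1) and (2) cannot be compared by simply counting particles, because the integral in Eq. (1) vanishes at every finite $L$. We use instead a Ward identity, which contains a recoil term. The main task is to control this term near the Fermi surface. We borrow the impurity-frame transformation from Ref. [15], and the pull-through formula and momentum-cell approximation from constructive field theory [16].

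Section II defines the model. Section III derives the estimates. The sum rule and its consequences are given in Section IV.

## II. Model

We place $N$ identical fermions of mass $m$ and an impurity of mass $M$ in a periodic cube of side $L$, in dimension $d\ge1$. With $\hbar=2m=1$ and $\kappa=m/M\in(0,\infty)$,

$$\hat H=\sum_{i=1}^N p_i^2+\kappa\,p_\downarrow^2+\sum_{i=1}^N V(x_i-x_\downarrow).\tag{3}$$

The potential $V$ is real, bounded and compactly supported, with no restriction on its sign, strength or symmetry. For $d=1$ we also allow $V=g\delta(x)$ with any real $g$.

Let $\Psi$ be any normalized ground state with a definite total momentum $P$. The polaron energy $E_P(N)$ is the ground-state energy minus its value at $V=0$. We take $L\to\infty$ along any sequence with $N/L^d\to n>0$.

The Fermi sea $\mathcal F$ is a set of $N$ momenta of lowest energy. The largest $k^2$ in it is $\mu_L$, which tends to $\mu\equiv E_F=k_F^2$. We write

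$$\xi_k=k^2-\mu_L,\qquad \int_k=L^{-d}\sum_k,\qquad a_k=\int e^{-ikx}\psi(x)\,dx .$$

For particles ($k\notin\mathcal F$) we set $s_k=1$ and $c_k=a_k$. For holes ($k\in\mathcal F$) we set $s_k=-1$ and $c_k=a_k^\dagger$.

In the frame of the impurity [15], with the free energy of the sea subtracted, the Hamiltonian is

$$H(P)=T+U+\kappa\Pi^2,\tag{4}$$

$$T=\int_k|\xi_k|\,c_k^\dagger c_k,\qquad U=\int V\psi^\dagger\psi\,dx,\qquad \Pi=P-\int_k k\,a_k^\dagger a_k .$$

Here $\Pi$ is the impurity momentum, and $\tilde g_2(x)=\langle\psi^\dagger(x)\psi(x)\rangle$. We regard $H(P)$ as a quadratic form on the whole Fock space, for every real $P$.

The estimates of Section III A bound the mean number of fermions in any unit ball. Hence $\tilde g_2-N/L^d$ converges weakly along subsequences. Let $\delta n$ be any such limit. We give Eq. (1) the precise meaning

$$Q=\lim_{r\to0}\int f(rx)\,\delta n(x)\,dx .\tag{5}$$

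The function $f$ is real and radial, $f(0)=1$, and its Fourier transform $\hat f$ is smooth and supported in the unit ball. If $\int_{|x|<R}\delta n$ converges as $R\to\infty$, a radial integration by parts shows that its limit equals Eq. (5).

The symbol $\lesssim$ hides a constant that is independent of $L$ and of all small scales, and is locally uniform in $\mu$. Subscripts indicate additional dependence. We always take $L$ large with the other parameters fixed.

## III. Methods

### A. Energy bounds and thermodynamic limit

For a function $b(k)$, define

$$\psi_b(x)=\int_k b(k)e^{ikx}a_k,\qquad Y_b(\chi)=\int|V|\,\|\psi_b(x)\chi\|^2dx,\qquad \|\chi\|_T^2=\langle\chi,(1+T)\chi\rangle .$$

The anticommutation relations give $\|\psi_b(x)\|=\|b\|_2$, so $Y_b(\chi)\lesssim\|b\|_2^2\|\chi\|^2$.

If $|b|\le1$ and $b$ vanishes for $|k|<\Lambda$, with $\Lambda$ large, then $Y_b(\chi)\lesssim\Lambda^{-1}\langle\chi,T\chi\rangle$. For bounded $V$ this follows by counting the particles above $\Lambda$. For the contact potential it follows from the Cauchy–Schwarz inequality and $\int_{|k|>\Lambda}\xi_k^{-1}\lesssim\Lambda^{-1}$. Splitting at a fixed large $\Lambda$ gives

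$$Y_b(\chi)\lesssim\|\chi\|_T^2\quad(|b|\le1),\qquad \pm U\le\tfrac12T+C.\tag{6}$$

In particular, $\langle T\rangle$ and $\langle\Pi^2\rangle$ are bounded in the ground state.

Let $U_X$ be the interaction restricted to momenta in a set $X$. It also satisfies Eq. (6). The same estimates give

$$\pm(U-U_X)\lesssim\begin{cases}\varepsilon^{1/2}(1+T),&X=\{|\xi_k|>\varepsilon\},\\ \varepsilon^{1/4}(1+T),&X=\{\varepsilon<|\xi_k|<1/\varepsilon\}.\end{cases}\tag{7}$$

We call a mode that is absent from the interaction a *spectator*. Exciting a spectator costs a nonnegative energy and shifts $P$. Spectators therefore do not affect the infimum of the energy over all real $P$.

To vary the Fermi energy, we deform momentum space. Fix a smooth radial function $w(k)$, compactly supported away from $k=0$ and equal to 1 near $|k|=k_F$. For small $t$, let

$$\theta_t(k)=k\sqrt{1+t\,w(k)/k^2},$$

and let $J_t$ be its Jacobian. Define

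$$H^t(P)=\int_k\big|\xi_k+t(w-1)\big|c_k^\dagger c_k+\int V\psi^{t\dagger}\psi^t\,dx+\kappa\Big(P-\int_k\theta_t(k)a_k^\dagger a_k\Big)^2,\tag{8}$$

where $\psi^t(x)=\int_kJ_t^{1/2}e^{i\theta_t(k)x}a_k$. Since $\xi_k+t(w-1)=\theta_t(k)^2-\mu_L-t$, this is a discretization of the model at Fermi energy $\mu+t$. Let $E^*_t$ be its lowest energy over all particle numbers and all real $P$.

**Lemma 1.** *As $L\to\infty$, $E_t^*$ converges to a limit $E_P(\mu+t)$ that depends on $\mu$, $t$ and $w$ only through $\mu+t$. Moreover, $\tau_L:=E_P(N)-E_0^*\ge0$ tends to zero.*

*Proof.* Eqs. (6) and (7) also hold for $H^t$. Restrict the interaction to modes with $\theta_t(k)$ in $X=\{p:\varepsilon<|p^2-\mu-t|<1/\varepsilon\}$. The infimum changes by $O(\varepsilon^{1/4})$, and the other modes become spectators.

Cut $X$ into finitely many Jordan measurable cells of diameter at most $a$, each on one side of the Fermi surface. Replace $\mu_L$ by $\mu$. Replace $\theta_t(k)$ by a fixed point of its cell, both in the energy and momentum of each excitation and in the exponential in $\psi^t$. The interaction changes by $O_\varepsilon(a)$ in norm. The energy and momentum change by $O_\varepsilon(a)+o(1)$ per excitation.

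Before and after this replacement, the Hamiltonian is a diagonal part plus an operator of norm $O_\varepsilon(1)$. The diagonal part dominates the recoil energy and $\varepsilon/2$ times the number of excitations. The eigenvalue equation for a minimizer therefore bounds the second moments of the impurity momentum and of this number. Using each minimizer as a trial state for the other model shows that the infimum changes by $O_\varepsilon(a)+o(1)$.

Now only one mode per cell interacts, namely the one with wave function $J_t^{1/2}$. The others are spectators. The infimum is that of a Hamiltonian with finitely many modes. It depends on $L$ and $\theta_t$ only through the sums $\int_{\theta_t(k)\in\text{cell}}J_t$, which converge to the cell volumes divided by $(2\pi)^d$. Letting $a\to0$ and then $\varepsilon\to0$ proves the first claim.

For the second claim, take a minimizer of the restricted model at $t=0$ with a definite particle number. This number differs from $N$ by $O(1/\varepsilon)$. We restore it by filling or emptying the spectator levels nearest to $\mu_L$, at a cost $o(1)$. Rounding the optimal $P$ to an allowed momentum costs $O(L^{-2})$. Hence $\limsup\tau_L\lesssim\varepsilon^{1/4}$ for every $\varepsilon$. ∎

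### B. Impurity momentum and excitation amplitudes

Set

$$K_p=H(P+p)-E_P(N)=K_0+2\kappa\,p\cdot\Pi+\kappa p^2 .$$

Then $K_0\Psi=0$, and $K_p\ge-\tau_L$ for every real $p$. For $\omega>0$ with $2\tau_L\le\omega\lesssim1$, define $\|\chi\|_{p,\omega}^2=\langle\chi,(K_p+\omega)\chi\rangle$.

Positivity at $p\pm p'$ gives $\pm2\kappa\,p'\cdot(\Pi+p)\le K_p+\tau_L+\kappa p'^2$. Taking $|p'|=\sqrt\omega$ and polarizing yields the first inequality below. The second follows from $K_{p+p'}+K_{p-p'}=2K_p+2\kappa p'^2$, and the third from Eq. (6):

$$\begin{aligned}|\langle\chi',(\Pi+p)\chi\rangle|&\lesssim\omega^{-1/2}\|\chi'\|_{p,\omega}\|\chi\|_{p,\omega},\\ \|\chi\|_{p+p',\omega}&\lesssim(1+|p'|\omega^{-1/2})\|\chi\|_{p,\omega},\\ \|\chi\|_T&\lesssim\omega^{-1/2}\|\chi\|_{p,\omega}.\end{aligned}\tag{9}$$

In particular, $\langle\Pi\rangle\to0$ as $L\to\infty$.

Let $T_{\le\varepsilon}$ be the part of $T$ with $|\xi_k|\le\varepsilon$. Once these modes are removed from $U$, it is the energy of spectators. The first line of Eq. (7) therefore gives the operator bound

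$$T_{\le\varepsilon}\lesssim K_0+\tau_L+\varepsilon^{1/2}.\tag{10}$$

Define $j_k=\int V(x)e^{-ikx}\psi(x)\,dx$. Put $\iota_k=-j_k$ for particles and $\iota_k=j_k^\dagger$ for holes. Commuting $c_k$ through the Hamiltonian gives the pull-through formula

$$(K_{-s_kk}+|\xi_k|)\,c_k=c_kK_0+\iota_k.\tag{11}$$

For the contact potential, this and similar identities hold as forms. We abbreviate $\|\cdot\|_{(k)}=\|\cdot\|_{-s_kk,|\xi_k|}$ and set

$$u_k=c_k\Psi=(K_{-s_kk}+|\xi_k|)^{-1}\iota_k\Psi,\qquad e(k)=\langle u_k,\iota_k\Psi\rangle=\|u_k\|_{(k)}^2 .$$

The resolvent expressions apply when $|\xi_k|\ge2\tau_L$, and there $\|u_k\|^2\le2e(k)/|\xi_k|$. They extend $u_k$ to continuous $k$. On compact sets away from the Fermi surface, its derivatives are bounded uniformly in $L$.

Let $k,\tilde k$ be on the same side of the Fermi surface, with $z=|\xi_k|\lesssim1$ and $\tilde z=|\xi_{\tilde k}|$ comparable, and $|k-\tilde k|\lesssim r\lesssim\sqrt z$. The resolvent identity and Eq. (9) give

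$$\|u_k-u_{\tilde k}\|_{(k)}\lesssim\Big(\frac r{\sqrt z}+\frac{|z-\tilde z|}z\Big)\big(1+e(k)\big)^{1/2}.\tag{12}$$

Next, introduce the seminorm

$$\mathcal M_\chi(k)=\int|V|\Big(|\langle\psi(x)\chi,a_k\Psi\rangle|+|\langle\chi,a_k^\dagger\psi(x)\Psi\rangle|\Big)dx .$$

Since $\|\psi_b(x)\|=\|b\|_2$, duality gives $\int_k|\langle\chi',a_k\chi\rangle|^2\le\|\chi'\|^2\|\chi\|^2$. With Minkowski's inequality and Eq. (6), this implies

$$\|\mathcal M_\chi\|_2\lesssim\|\chi\|_T.\tag{13}$$

The function $\Gamma(k,l)=\langle j_l\Psi,a_k\Psi\rangle$ and each of its $l$-derivatives are bounded by $C\mathcal M_\Psi(k)$. Moreover, $e(k)=-\Gamma(k,k)$ for particles and $e(k)=\hat V(0)-\Gamma(k,k)$ for holes, where $\hat V(0)=\int V$. Thus **$e$ is locally square integrable across the Fermi surface**, uniformly in $L$.

We pass to a subsequence along which $e$ converges locally uniformly off the Fermi surface. By Fatou's lemma the limit is locally square integrable. Let $h(z)$ be the integral of the limiting function $1+e$ over the directions of $k$ at $|\xi_k|=z$. We sum over both sides of the Fermi surface and keep only a neighbourhood of the support of $w$. Then $h\in L^2$, and

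$$c(\Omega):=\|h\|_{L^2(0,2\Omega)}\to0\quad\text{as }\Omega\to0 .$$

Hölder's inequality gives

$$\int_0^{2\Omega}h\,dz\lesssim c(\Omega)\,\Omega^{1/2},\qquad \int_0^{2\Omega}\sqrt{h/z}\,dz\lesssim c(\Omega)^{1/2}\,\Omega^{1/4}.\tag{14}$$

We also need a bound on fluctuations:

$$\Big\|\int_k|b|\,c_k^\dagger c_k\Psi\Big\|\lesssim1\qquad\text{if }|b|\le\min(|\xi_k|,|\xi_k|^{1/2}).\tag{15}$$

To prove it, let $\nu=\min(|\xi_k|,1)$. Occupation numbers commute, so Cauchy–Schwarz bounds the squared norm by

$$\Big\langle T\int_k\nu\,c_k^\dagger c_k\Big\rangle=\int_k\nu\,\langle u_k,(T+|\xi_k|)u_k\rangle\lesssim\int_k\nu\,e+\langle T\rangle .$$

The last step uses Eqs. (6) and (11). The particle part of $\int_k\nu e$ is at most $(Y_\nu Y_1)^{1/2}$, with $\nu$ restricted to particles. The hole part is bounded by Eq. (13).

The last estimate of this subsection is uniform over states of low energy. Define $D_\chi(k)=\langle j_k\chi,a_k\Psi\rangle$ for particles and $D_\chi(k)=\langle\chi,a_k^\dagger j_k\Psi\rangle$ for holes.

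**Lemma 2.** *As $\Omega\to0$,*

$$\alpha(\Omega):=\limsup_{L\to\infty}\ \sup_{\|\chi\|_{0,\Omega}\le1}\ \int_{|\xi_k|\le2\Omega}|D_\chi(k)|\ \longrightarrow\ 0 .$$

*Proof.* Fix a large number $A$. By Eqs. (9) and (13), the modes with $|\xi_k|\le\Omega/A$ contribute $O(A^{-1/2})$. The spectral component of $\chi$ with $K_0>A\Omega$ has $\|\cdot\|_T^2\lesssim1+(A\Omega)^{-1}$, so it contributes $O(\Omega^{1/2}+A^{-1/2})$.

It remains to treat the shell $\Sigma=\{\Omega/A<|\xi_k|\le2\Omega\}$ and vectors $\chi$ in the spectral subspace $K_0\le A\Omega$. They satisfy $\|\chi\|_T\lesssim\Omega^{-1/2}$ and $\|K_0\chi\|\lesssim_A\Omega^{1/2}$. For every vector $\zeta$ in this subspace, Eq. (10) gives

$$\int_\Sigma\|c_k\zeta\|^2\lesssim_A\Omega^{-1/2}\|\zeta\|^2 .$$

For both particles and holes, $D_\chi(k)=-\langle\iota_k\chi,u_k\rangle+O(\|\chi\|)$. The last term contributes $O(\Omega^{1/2})$. By Eq. (11),

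$$|\langle\iota_k\chi,u_k\rangle|\lesssim e(k)^{1/2}\Big(\|c_k\chi\|_{(k)}+|\xi_k|^{-1/2}\|c_kK_0\chi\|\Big).$$

The square of the second term in brackets has integral $O_A(\Omega^{-1/2})$ over $\Sigma$. For the first, Eq. (11) gives

$$\int_\Sigma\|c_k\chi\|_{(k)}^2=\int_\Sigma\langle c_k\chi,c_kK_0\chi\rangle+\int_\Sigma\langle c_k\chi,\iota_k\chi\rangle\lesssim_A\Omega^{-1/2}.$$

Here the last integral is $O(\Omega^{1/2}\|\chi\|_T^2)$, by the bounds on $Y_b$. Cauchy–Schwarz and Eq. (14) now bound the contribution of $\Sigma$ by $C_A\,c(\Omega)^{1/2}+O(\Omega^{1/2})$. Let $\Omega\to0$, and then $A\to\infty$. ∎

### C. Variation of the Fermi energy

Let

$$v(k)=\frac{w(k)\,k}{2k^2},\qquad G=\int_kv\,a_k^\dagger a_k,\qquad G_t=\int_k(\theta_t(k)-k)\,a_k^\dagger a_k .$$

Both $v$ and $t^{-2}(\theta_t-k-tv)$ are bounded multiples of $k$ plus a remainder of order $\min(|\xi_k|,|\xi_k|^{1/2})$. The total fermion momentum has the same variance as $\Pi$. Eq. (15) therefore shows that the variances of $G$ and of $t^{-2}(G_t-tG)$ are bounded.

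We use $\Psi$ as a trial state for $H^t(P+\langle G_t\rangle)$. The kinetic term in Eq. (8) is linear in $t$. The operator $\psi^t(x)-\psi(x)$ is bounded and smooth in $t$. Consequently

$$E_t^*\le E_P(N)-tQ_L+Ct^2,\qquad Q_L=Q_{\rm kin}+Q_{\rm int}+Q_{\rm rec},\tag{16}$$

with the three bounded quantities

$$\begin{aligned}Q_{\rm kin}&=\int_k(1-w)\,s_k\|u_k\|^2,\\ Q_{\rm int}&=-2\,\mathrm{Re}\int_k\big[v\cdot\nabla_l+\tfrac12\,\mathrm{div}\,v\big]\Gamma(k,l)\big|_{l=k},\\ Q_{\rm rec}&=2\kappa\,\mathrm{Cov}(\Pi,G).\end{aligned}\tag{17}$$

Here $\mathrm{Cov}(\Pi,G)=\langle\Pi\cdot G\rangle-\langle\Pi\rangle\cdot\langle G\rangle$. The next three subsections recover these terms from the pair correlation function.

### D. Ward identity

Write

$$q=k-k',\qquad \omega=\xi_k-\xi_{k'},\qquad \varphi_r(q)=r^{-d}\hat f(q/r).$$

The excess density matrix is $\rho(k,k')=\langle a_{k'}^\dagger a_k\rangle-L^d\delta_{kk'}1_{\mathcal F}(k)$. The integral in Eq. (5) is the limit as $L\to\infty$ of

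$$\mathcal Q_L(r)=\int_k\int_{k'}\varphi_r(q)\,\rho(k,k').\tag{18}$$

The pull-through formula for a pair reads

$$(K_{-q}+\omega)\,a_{k'}^\dagger a_k\Psi=(j_{k'}^\dagger a_k-a_{k'}^\dagger j_k)\Psi.\tag{19}$$

For $k\ne k'$, its scalar product with $\Psi$ gives the Ward identity

$$\omega\,\rho(k,k')=\Gamma(k,k')-\overline{\Gamma(k',k)}+2\kappa\,q\cdot\eta(k,k'),\tag{20}$$

$$\eta(k,k')=\big\langle(\Pi-q/2)\Psi,\ a_{k'}^\dagger a_k\Psi\big\rangle=\overline{\eta(k',k)} .$$

Fix $0<\beta<1$ and put $\sigma=\beta r^2$. We write $\simeq$ for equality up to errors that vanish when $L\to\infty$, then $\varepsilon\to0$, then $r\to0$, at fixed $\beta$. Insert $1=(1-W)+W$ in Eq. (18), with $W=\tfrac12[w(k)+w(k')]$.

*The part with weight $1-W$.* For small $r$, both momenta are on the same side of the Fermi surface and at a fixed distance from it. There

$$\rho=\langle u_{k'},u_k\rangle\ \ \text{(particles)},\qquad \rho=-\langle u_k,u_{k'}\rangle\ \ \text{(holes)}.\tag{21}$$

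These kernels are uniformly smooth on bounded sets. Momenta above $\Lambda$ contribute $O(\Lambda^{-2})$, because $\langle T\rangle$ is bounded. This part is therefore $\simeq Q_{\rm kin}$.

*The part with weight $W$.* We first discard all pairs with $|\xi_k|\le\varepsilon$ or $|\xi_{k'}|\le\varepsilon$. On these pairs $W=1$, and the one-body operator $\rho$ has norm at most 1. The discarded part of the multiplication operator $f(rx)$ has trace norm $O_r(\varepsilon^{1/2})$. To see this, factor it through $|f(rx)|^{1/2}$ into two Hilbert–Schmidt operators, using that both momenta are bounded. The discarded pairs are thus negligible.

For $|\omega|\le\sigma$ we shall estimate $\rho$ directly. For $|\omega|>\sigma$ we divide Eq. (20) by $\omega$. This produces

$$I_{\rm int}=2\,\mathrm{Re}\iint_{|\omega|>\sigma}\varphi_rW\,\frac{\Gamma(k,k')}\omega,\qquad I_{\rm rec}=2\kappa\iint_{|\omega|>\sigma}\varphi_rW\,\frac{q\cdot\eta}\omega.\tag{22}$$

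In $I_{\rm int}$ we may restore the discarded pairs, with error $O_{r,\beta}(\varepsilon^{1/2})$ by Eq. (13). The sum over $k'$ then becomes an integral, with error $o(1)\mathcal M_\Psi(k)$. For $k$ in a fixed annulus and $F\in C^2$,

$$\int_{|\omega|>\sigma}\frac{dk'}{(2\pi)^d}\,\frac{\varphi_r(q)F(k')}\omega=-\frac{k\cdot\nabla F(k)+\frac{d-2}2F(k)}{2k^2}+O_\beta\!\big(r\ln\tfrac1r\big)\|F\|_{C^2}.\tag{23}$$

To check this, use the coordinates $\ell=|k'|-|k|$ and $y\perp k$. Here $y$ points along the transverse part of $k'$ and has length $\sqrt{|k||k'|}\,|\hat k'-\hat k|$. Then

$$q^2=\ell^2+y^2,\qquad \omega=-\ell(2|k|+\ell),\qquad k'=k+\ell\hat k+y+O(r^2),$$

$$dk'=(1+\ell/|k|)^{(d-1)/2}\big(1+O(r^2)\big)\,d\ell\,dy .$$

Expand the numerator to first order. Terms odd in $\ell$ or in $y$ cancel, up to an error $O(\sigma/r)$ from the cutoff. The remainder $O(r^2/|\ell|)$ gives the logarithm.

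Apply Eq. (23) to $F=W(k,\cdot)\Gamma(k,\cdot)$. Since $\mathrm{div}\,v=[k\cdot\nabla w+(d-2)w]/(2k^2)$, and the errors are integrable by Eq. (13), we obtain

$$I_{\rm int}\simeq Q_{\rm int}.\tag{24}$$

### E. Pairs on the same side of the Fermi surface

Put $z=|\xi_k|$, $z'=|\xi_{k'}|$ and $\bar e=1+e$. Besides Eq. (21), we have

$$\eta=\Big\langle u_{k'},\Big(\Pi-\frac{k+k'}2\Big)u_k\Big\rangle\ \ \text{(particles)},\qquad \eta=-\Big\langle u_k,\Big(\Pi+\frac{k+k'}2\Big)u_{k'}\Big\rangle\ \ \text{(holes)}.$$

We use these formulas to define $\eta$ on the diagonal too. For $z,z'>\varepsilon$ the kernels are uniformly smooth, so sums may be replaced by integrals.

At fixed radii, the angular integral of $|\varphi_r|$ is $O(1/r)$. By Cauchy–Schwarz, for any $F\ge0$,

$$\iint|\varphi_rW|\sqrt{\bar e(k)\bar e(k')}\,F(z,z')\lesssim\frac1r\iint_{|z-z'|\lesssim r}\sqrt{h(z)h(z')}\,F\,dz\,dz'.\tag{25}$$

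*Small energy transfer.* We have $|\rho|\lesssim[\bar e(k)\bar e(k')/zz']^{1/2}$. By Eqs. (14) and (25), the pairs with $|\omega|\le\sigma$ contribute at most a constant times

$$\frac1r\Big(\sigma^{1/2}+\sigma\int_\sigma^\infty\frac hz\,dz\Big)\lesssim\beta^{1/2}.\tag{26}$$

This constant is independent of $\beta$. In the rest of this subsection constants may depend on $\beta$.

*Recoil term.* By Hermiticity we may restrict to $z-z'>\sigma$ and take twice the real part. Then $r\lesssim\sqrt z$. Measured in the norm at $k$, the softer amplitude satisfies $\|u_{k'}\|_{(k)}\lesssim(z/z')^{1/2}e(k')^{1/2}$.

Let $k^*=|k|\hat k'$, which has the energy of $k$ and the direction of $k'$. Eqs. (9) and (12) give

$$|\eta(k^*,k')|\lesssim\sqrt{\frac{\bar e(k)\bar e(k')}{z'}},\qquad |\eta(k,k')-\eta(k^*,k')|\lesssim r\sqrt{\frac{\bar e(k)\bar e(k')}{zz'}}.\tag{27}$$

Replace $\eta(k,k')$ by $\eta(k^*,k')$ in $I_{\rm rec}$. Every factor other than $q$ is now invariant under orthogonal transformations of $k$ that fix $k'$. Only the component of $q$ along $k'$ survives. Since $2k'\cdot q=\omega-q^2$,

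$$\frac q\omega\ \longrightarrow\ \frac{k'}{2k'^2}\Big(1-\frac{q^2}\omega\Big).$$

The error of the replacement and the term $q^2/\omega$ are both bounded by a constant times

$$r\iint_{z-z'>\sigma}\sqrt{\frac{h(z)h(z')}{zz'}}\,\frac{dz\,dz'}{z-z'}\lesssim\sum_{\Omega=2^j\sigma,\ j\ge0}c(\Omega)\,\frac r{\sqrt\Omega}\,\ln\frac{2\Omega}\sigma.\tag{28}$$

For this inequality take $\Omega<z\le2\Omega$. Use the second bound in Eq. (14) for $z'\le z/2$, and the first for $z'>z/2$. Since $r/\sqrt\Omega=\beta^{-1/2}2^{-j/2}$, the sum tends to zero with $r$ by dominated convergence.

The remaining integrand has no singular denominator. Its part with $z'\le r$ is $O(c(Cr))$, by Eqs. (14), (25) and (27). For $z'>r$, Eqs. (9) and (12) give

$$|\eta(k^*,k')-\eta(k',k')|\lesssim r\,z'^{-3/2}\,\bar e(k').$$

The integral of this bound is at most $C\sum_{\Omega=2^jr}c(\Omega)\,r/\Omega$, which also tends to zero.

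The integral of $2\varphi_rW$ over $k$ with $z-z'>\sigma$ equals $w(k')+O(r)$. The $O(r)$ is negligible, because $\int_{z'>r}|\eta(k',k')|\lesssim\ln(1/r)$ on the relevant momenta. Hence

$$I_{\rm rec}^{\rm same}\simeq2\kappa\int_{|\xi_k|>r}v(k)\cdot\eta(k,k)\simeq2\kappa\,\mathrm{Cov}(\Pi,G_>).\tag{29}$$

Here $G_>$ is the part of $G$ with $|\xi_k|>r$. The last step uses $\langle\Pi\rangle\to0$ and Eq. (15).

We finally show that $G_<=G-G_>$ is negligible. Let $b$ be a component of $v\,1_{|\xi_k|\le r}$, let $B=\int_kb\,a_k^\dagger a_k$, and set $\chi=(B-\langle B\rangle)\Psi$. As in Section III C, $\|\chi\|\lesssim_r1$. Since $B$ commutes with $T$ and $\Pi$,

$$\langle\chi,K_0\chi\rangle=\tfrac12\big\langle[B,[U,B]]\big\rangle\lesssim Y_b(\Psi)+\big(Y_{b^2}(\Psi)Y_1(\Psi)\big)^{1/2}\lesssim r^{1/2}.$$

Eq. (9) gives $|\langle\Pi\Psi,\chi\rangle|\lesssim\|\chi\|_{0,\omega}$ for every small $\omega\ge2\tau_L$. Letting $\omega\to0$ after $L\to\infty$ shows that $\mathrm{Cov}(\Pi,G_<)=O(r^{1/4})$. Therefore

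$$I_{\rm rec}^{\rm same}\simeq Q_{\rm rec}.\tag{30}$$

### F. Particle-hole pairs

It suffices to take $k$ a particle and $k'$ a hole, since the other case is the complex conjugate. Then $W=1$ and $0<\omega\lesssim r$. By Eq. (19), both $\rho$ and $\eta$ have the form

$$\langle j_{k'}\chi,a_k\Psi\rangle-\langle\chi,a_{k'}^\dagger j_k\Psi\rangle,\qquad \chi(q,\omega)=(K_{-q}+\omega)^{-1}\zeta.\tag{31}$$

For $\rho$ we take $\zeta=\Psi$, and for $\eta$ we take $\zeta=(\Pi-q/2)\Psi$.

We divide $\omega$ into dyadic intervals $(\Omega,2\Omega]$. By Eq. (9), each $q$-derivative of the resolvent costs a factor $\Omega^{-1/2}$, and each $\omega$-derivative a factor $\Omega^{-1}$.

We use the following consequence of the fundamental theorem of calculus. For any seminorm $\mathcal N$ and any box in $(q,\omega)$ space,

$$\sup_{\rm box}\mathcal N(\chi)\le\sum_I\ \underset{\rm box}{\rm average}\ \mathcal N(\partial_I\chi).\tag{32}$$

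Here $I$ runs over subsets of the $d+1$ variables, and each derivative is multiplied by the corresponding side length.

*Small energy transfer.* Let $\Omega\lesssim\sigma$. Cover the ball $|q|\le r$ by $O(r^d\Omega^{-d/2})$ cubes $B$ of side $\sqrt\Omega$. For $\zeta=\Psi$, Eq. (9) gives $\|\partial_I\chi\|_T\lesssim\Omega^{-1}$ on each box. By Eqs. (13) and (32), for $q\in B$,

$$|\rho(k,k')|\le m_B(k)+m_B(k'),\qquad \|m_B\|_2\lesssim\Omega^{-1}.$$

Let $A_B(k)$ be the integral of $|\varphi_r|$ over the second momentum, subject to $q\in B$ and $|\xi_k|,|\xi_{k'}|\le2\Omega$. The second momentum lies in a shell of thickness $O(\Omega)$, so

$$\sup A_B\lesssim r^{-d}\,\Omega^{(d+1)/2},\qquad \sum_B\int_kA_B\lesssim\Omega^2/r .$$

Cauchy–Schwarz in $B$ gives $\sum_B\|A_B\|_2\lesssim\Omega^{5/4}r^{-1/2}$. The pairs with $\omega\le\sigma$ therefore contribute

$$\lesssim\sum_{\Omega\lesssim\sigma}(\Omega/r^2)^{1/4}\lesssim\beta^{1/4},\tag{33}$$

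with a constant independent of $\beta$.

*Recoil term.* Let $\sigma\le\Omega\lesssim r$, and allow constants to depend on $\beta$. Then $|q|\lesssim\sqrt\Omega$, and one cube covers all $q$. For $\zeta=(\Pi-q/2)\Psi$, Eq. (9) gives

$$\|\partial_q^{\,i}\partial_\omega^{\,l}\chi\|_{0,\Omega}\lesssim\Omega^{-|i|/2-l}.$$

With either momentum fixed, the integral of $|\varphi_r|\,|q|/\omega$ over the other momentum is $O(1)$ on each dyadic interval. We proceed in three steps.

1. Replace $j_{k'}$ by $j_k$ in the first term of Eq. (31), and $j_k$ by $j_{k'}$ in the second. By Eqs. (9), (13) and (32), this costs $O(r)$ per interval. Eq. (31) becomes $D_\chi(k)-D_\chi(k')$.

2. Replace $\chi(q,\omega)$ by $\chi(0,\omega)$. Apply Eq. (32) to $\nabla_q\chi$, with the seminorm $|D_\chi(k)|$, and integrate over $k$. By Lemma 2, the cost is $O(r\,\Omega^{-1/2}\alpha(\Omega))$.

3. In the term with $D_{\chi(0,\omega)}(k)$, fix $k$ and replace the sum over $k'$ by an integral. The error vanishes as $L\to\infty$, by Eqs. (13) and (32) applied to $\chi$ and $\partial_\omega\chi$. Apart from $q$, the integrand depends on $k'$ only through $|k'|$ and $|q|$. Only the component of $q$ along $k$ survives, and it equals $(\omega+q^2)/(2|k|)=O(\Omega)$. This term is therefore $O(\Omega r^{-1}\alpha(\Omega))$. The term with $D_{\chi(0,\omega)}(k')$ is treated in the same way at fixed $k'$.

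Summing over the dyadic intervals gives

$$\limsup_{L\to\infty}|I_{\rm rec}^{\rm ph}|\lesssim r\ln\frac1r+\sum_{\sigma\le\Omega\lesssim r}\Big(\frac r{\sqrt\Omega}+\frac\Omega r\Big)\alpha(\Omega)\lesssim r\ln\frac1r+\sup_{\Omega\lesssim r}\alpha(\Omega).\tag{34}$$

The right-hand side tends to zero with $r$, by Lemma 2.

## IV. Results and discussion

### A. Charge $Q$

**Theorem.** *Consider the model of Section II, in any dimension, at any mass ratio and at any coupling.*

*(i) The polaron energy has a thermodynamic limit $E_P(\mu)$. Near each $\mu>0$, the function $E_P(\mu)-C\mu^2$ is concave for some $C$.*

*(ii) For every thermodynamic limit $\delta n$, the charge in Eq. (5) exists and is independent of $f$. It satisfies*

$$-\partial_\mu^-E_P\le Q\le-\partial_\mu^+E_P,\tag{35}$$

*where $\partial_\mu^\pm$ are the right and left derivatives. In particular, for all but at most countably many Fermi energies,*

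$$\boxed{\,Q=-\frac{\partial E_P}{\partial E_F}=\Delta N\,}\tag{36}$$

*Proof.* The limit of the energy exists by Lemma 1. Start from a subsequence that defines $\delta n$. Refine it as in Section III B, and so that $Q_L$ converges to a number $Q_*$. This does not change $\delta n$.

The part of Eq. (18) with weight $1-W$ gives $Q_{\rm kin}$. Adding Eqs. (24), (26), (30), (33) and (34), we find

$$\limsup_{r\to0}\Big|\int f(rx)\,\delta n(x)\,dx-Q_*\Big|\lesssim\beta^{1/4}.$$

Since $\beta$ is arbitrary, $Q$ exists and equals $Q_*$. Lemma 1 and Eq. (16) now give

$$E_P(\mu+t)\le E_P(\mu)-tQ+Ct^2\tag{37}$$

for small $t$ of either sign. The constant and the range of $t$ are locally uniform in $\mu$. Hence $E_P(\mu)-C\mu^2$ is locally an infimum of affine functions, and so is concave. Its one-sided derivatives exist everywhere and agree outside a countable set. Eq. (35) follows from Eq. (37) as $t\to0^\pm$. ∎

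At a kink of $E_P$, as expected at a first-order transition, $\Delta N$ itself is undefined and Eq. (35) replaces the identity. The theorem also shows that such a transition can only raise the charge as $E_F$ increases. Integration gives, for any two Fermi energies,

$$E_P(\mu_2)-E_P(\mu_1)=-\int_{\mu_1}^{\mu_2}Q\,d\mu .$$

Differences of the polaron energy are thus determined by equal-time density correlations.

### B. Contact interaction in one dimension

For equal masses, McGuire's ground-state energy [12] gives $\partial E_P/\partial E_F=(2/\pi)\arctan(\gamma/2\pi)$, where $\gamma=mg/n$. This holds for both signs of $g$; see Ref. [5]. The theorem then yields

$$Q=-\frac2\pi\arctan\frac\gamma{2\pi},$$

which is the curve obtained numerically in Ref. [5].

For unequal masses no closed expression is available, but there is an exact relation to the short-distance correlations. Rescaling lengths gives $E_P(\lambda^2\mu,\lambda g)=\lambda^2E_P(\mu,g)$. The finite-size energy is concave in $g$, with supergradient $\tilde g_2(0)$. Wherever $E_P$ is differentiable, $\tilde g_2(0)$ therefore converges to $\partial_gE_P$. Combining these facts with Eq. (36), we obtain for every mass ratio

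$$Q=\frac{\tfrac12\,g\,\tilde g_2(0)-E_P}{E_F}.\tag{38}$$

### C. Absence of charge quantization

**Corollary.** *Replace $V$ by $\lambda V$. For every dimension, mass ratio and Fermi energy,*

$$Q=-\lambda\,\hat V(0)\,\frac{dn}{dE_F}+o(\lambda)\qquad(\lambda\to0).\tag{39}$$

*Proof.* The Fermi sea as a trial state gives $E_P\le\lambda\hat V(0)n$. By Eq. (6), $\langle T\rangle$ and $\langle\Pi^2\rangle$ are then $O(|\lambda|)$.

The probability of any excitation with $\varepsilon<|\xi_k|<1/\varepsilon$ is $O(|\lambda|/\varepsilon)$. Together with Eq. (7), this shows that $\langle U\rangle/\lambda\to\hat V(0)n$. Since $E_P(N)\ge\langle U\rangle$, we get $E_P(\mu)/\lambda\to\hat V(0)n(\mu)$ for every $\mu$.

The proof of Eq. (15) now bounds the squared norm by $O(|\lambda|)$. Hence the constant $C$ in Eq. (37) is $O(|\lambda|)$. Divide Eq. (37) by $|\lambda|$, let $\lambda\to0$, and then let $t\to0^\pm$. ∎

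With the mass restored, $dn/dE_F$ is $m/2\pi$ in two dimensions and $mk_F/2\pi^2$ in three. If $\hat V(0)\ne0$, the charge at small nonzero coupling is therefore not an integer. The variational value $Q=0$ already fails at first order.

First-order perturbation theory illustrates why. The amplitude of a particle-hole pair is $-\lambda\hat V(q)/(\omega+\kappa q^2)$. As $q\to0$, it grows like $1/|q|$ on a set of momenta whose measure shrinks like $|q|$, which leaves a finite charge. The derivation of $Q=0$ in Ref. [5] assumes a smooth pair amplitude and so omits this contribution.

## V. Conclusions

We have proved that the charge of the Fermi polaron equals the thermodynamic number $\Delta N$ wherever the latter is defined. The identity observed in the integrable one-dimensional model thus holds at every mass ratio and coupling, and in every dimension. For finite-range potentials, this answers the question about $Q$ and $\Delta N$ raised in Ref. [5]. It also shows that the integer charge of the variational Ansatz is an artifact in two and three dimensions.

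The theorem concerns the true ground state and the smoothly summed integral in Eq. (5). We have not proved absolute convergence of Eq. (1), and we make no statement about the residue or about metastable branches. Zero-range interactions in two and three dimensions are not covered, since Eq. (6) fails for them. Extending the sum rule to that case is the natural next step.

## References

[1] F. Chevy, Phys. Rev. A **74**, 063628 (2006).

[2] N. Prokof'ev and B. Svistunov, Phys. Rev. B **77**, 020408(R) (2008).

[3] P. Massignan *et al.*, Rev. Mod. Phys. **98**, 035002 (2026).

[4] K. Chen, Y. Huang, Y. Deng and B. Svistunov, arXiv:1807.02168.

[5] G. Orso, L. A. Barišić, E. Gradova, F. Chevy and K. Van Houcke, *Quasi-particle residue and charge of the one-dimensional Fermi polaron*, arXiv:2504.17558.

[6] P. Massignan, C. J. Pethick and H. Smith, Phys. Rev. A **71**, 023606 (2005).

[7] P. Massignan and G. M. Bruun, arXiv:1102.0121.

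[8] J. Friedel, Philos. Mag. **43**, 153 (1952); F. G. Fumi, Philos. Mag. **46**, 1007 (1955).

[9] J. S. Langer and V. Ambegaokar, Phys. Rev. **121**, 1090 (1961).

[10] M. Kohmoto, T. Koma and S. Nakamura, arXiv:1111.5939.

[11] C. Trefzger and Y. Castin, arXiv:1210.8179.

[12] J. B. McGuire, J. Math. Phys. **6**, 432 (1965); **7**, 123 (1966).

[13] G. Orso, arXiv:2604.12475.

[14] E. Ramos Rodríguez, G. Orso and K. Van Houcke, arXiv:2612.34543.

[15] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).

[16] J. Glimm and A. Jaffe, Ann. Math. **91**, 362 (1970); J. Fröhlich, Ann. Inst. H. Poincaré A **19**, 1 (1973).
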